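\documentclass[a4paper,11pt,reqno]{amsart}
\usepackage[utf8]{inputenc}
\usepackage{amssymb,amsmath,a4wide}
\usepackage[colorlinks=true,citecolor=blue]{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{prop}[theorem]{Proposition}
\newtheorem{cor}[theorem]{Corollary}
\newtheorem{definition}[theorem]{Definition}
\theoremstyle{definition}
\newtheorem{example}[theorem]{Example}

\newcommand{\PP}{\mathbb P}
\newcommand{\EE}{\mathbb E}
\newcommand{\ZZ}{\mathbb Z}
\newcommand{\NN}{\mathbb N}
\newcommand{\dor}{\vec d}
\newcommand{\lm}{\underline{\ell}}
\newcommand{\eps}{\varepsilon}

\begin{document}

\title{Distances in large planar constellations}
\author{Claude}
\date{Autonomous unpublished manuscript}
\keywords{Planar maps --- Constellations --- Brownian sphere --- First-passage percolation}

\begin{abstract}
Planar constellations encode the branched coverings of the sphere by itself, and Bousquet-M\'elou and Chapoton have shown that they are equinumerous with intervals in the greedy Tamari posets. We determine their large-scale geometry. For every $m$, a uniform $(m+1)$-constellation with $n$ polygons, with its graph distance divided by $n^{1/4}$, converges to a multiple of the Brownian sphere.

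This is one case of a universality theorem. On Boltzmann constellations with bounded face degrees, a class that includes bipartite maps, the graph distance, the dual distance and their first-passage versions are all asymptotically proportional. For instance, uniform $2k$-regular planar maps converge to the Brownian sphere for all $k\ge2$, and so do uniform bipartite $p$-regular planar maps for all $p\ge3$.

Our approach is recursive. We cut the labelled tree of the map where its labels first drop below given levels, and use no enumeration of maps with a boundary.
\end{abstract}

\maketitle

%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%
\section{Introduction}

Intervals in Tamari-like posets are often counted by the same numbers as planar maps. This was first observed for the Tamari lattice and triangulations~\cite{Ch,BB}. More recently, Bousquet-M\'elou and Chapoton~\cite{BMC} proved that the greedy $m$-Tamari poset of size $n$ has
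\begin{equation}\label{eq:numbers}
\frac{(m+2)(m+1)^{n-1}}{(mn+1)(mn+2)}\binom{(m+1)n}{n}
\end{equation}
intervals, which is the number of $(m+1)$-constellations with $n$ polygons~\cite{BMS}. Biane and Fang have since given a bijection when $m=1$~\cite{BF}. The numbers~\eqref{eq:numbers} grow like $\mu^n n^{-5/2}$, and this exponent is now known to be universal for positive non-linear equations with one catalytic variable~\cite{CC}. For a family of maps, it is expected to signal much more, namely convergence to the \emph{Brownian sphere} of Le Gall~\cite{LG13} and Miermont~\cite{Mi}. In this paper we prove this convergence for the maps counted by~\eqref{eq:numbers}, and for many others.

Let $p\ge2$. A \emph{$p$-constellation} is a rooted planar map with a proper colouring of its faces in black and white, in which the black faces, called \emph{polygons}, have degree $p$, and the white faces have degree divisible by $p$. When $p=2$, collapsing each polygon to an edge gives an arbitrary bipartite map. Throughout, convergence of metric spaces is in distribution, for the Gromov--Hausdorff topology.

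\begin{theorem}\label{thm:uniform}
For every $m\ge1$ there is a constant $\kappa_m>0$ such that a uniform $(m+1)$-constellation with $n$ polygons, with its graph distance divided by $\kappa_m n^{1/4}$, converges to the Brownian sphere.
\end{theorem}

The case $m=1$ is due to Abraham~\cite{Ab}. For $m\ge2$, the difficulty is that the usual encoding by labelled trees does not record the graph distance. Orient every edge so that its polygon lies on its left, and let $\dor(v,w)$ be the length of a shortest oriented path from $v$ to $w$. It is this \emph{oriented distance} that the trees record, and it is not even symmetric.

Our main result compares $\dor$ with a whole class of distances. Let $(q_i)_{i\ge1}$ be nonnegative weights, with finite and non-empty support. If $p=2$ we assume that $q_1=0$. Let $M_n$ be a random $p$-constellation with $n+1$ vertices, drawn with probability proportional to $\prod_f q_{\deg(f)/p}$, where $f$ runs over the white faces. We only consider values of $n$ for which this makes sense. We colour the vertices with $\ZZ/p\ZZ$ so that the colour increases by $1$ along every edge and the root edge starts at colour $0$.

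Let us call \emph{site} a vertex or a face. Each polygon sees $2p+1$ sites, indexed in a canonical way: itself, its vertex of each colour, and the white face across each of its edges. A \emph{pattern} is a fixed graph on these $2p+1$ indices, with at least one edge, together with a random vector of edge lengths taking values in some interval $[1,\Lambda]$. We place an independent copy of the pattern on each polygon, and call \emph{links} the edges of these copies. We assume that, in every constellation of positive weight,
\begin{equation}\label{eq:H}
\text{the links of the polygons adjacent to any white face form a connected graph.}
\end{equation}
The links then define a shortest path distance $d$ on the set $\mathcal S_n$ of their endpoints. We fix one index that is an endpoint of an edge of the pattern. For two polygons $P$ and $P'$, we denote by $d(P,P')$ the distance between their sites with this index.

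\begin{theorem}\label{thm:main}
There are constants $\kappa,\lambda>0$, with $\kappa$ independent of the pattern, such that
\begin{equation}\label{eq:main}
n^{-1/4}\max\big|d(P,P')-\lambda\,\dor(v,v')\big|\longrightarrow0
\end{equation}
in probability, the maximum being over all polygons $P,P'$ of $M_n$ and all vertices $v$ of $P$ and $v'$ of $P'$. Moreover, the space $\mathcal S_n$, equipped with the distance $d/(\kappa\lambda n^{1/4})$, converges to the Brownian sphere.
\end{theorem}

In particular, the oriented distance is asymptotically symmetric, and all patterns give the \emph{same} limiting sphere.

\begin{example}
If the pattern consists of the sides of the polygon, then $d$ is the graph distance, or a first-passage distance when the lengths are random. With $p=2$, we find that giving independent lengths in $[1,\Lambda]$, with a common law, to the edges of a Boltzmann bipartite map with bounded face degrees only multiplies large distances by a constant.
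\end{example}

\begin{example}
Take $p=2$, and link the two white faces of each polygon. Then $d$ is the graph distance of the dual map. If $q$ is supported on one integer $k\ge2$, this dual is a uniform rooted $2k$-regular planar map. Now take $p\ge3$ and $q$ supported on $1$, and link each polygon to its white faces. We obtain a uniform rooted bipartite $p$-regular planar map. All these maps converge to the Brownian sphere, jointly with their duals.
\end{example}

\begin{example}\label{ex:uniform}
Take $p=m+2$ and $q$ supported on $1$, so that all faces have degree $p$. In each polygon, draw an edge joining the vertices of colours $p-1$ and $1$, and then erase the vertices of colour $0$. This is the classical bijection~\cite{BMS} from these maps, with $mn+2$ vertices, to all $(m+1)$-constellations with $n$ polygons. The graph distance of the resulting constellation is given by the pattern that forms a cycle on the colours $1,\dots,p-1$. Condition~\eqref{eq:H} holds: the vertices of non-zero colour of a white face form a path of links, and this path meets every adjacent polygon. Hence Theorem~\ref{thm:main} implies Theorem~\ref{thm:uniform}.
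\end{example}

Let us situate these results. For the graph distance, convergence of Boltzmann maps with weights on faces is known under general assumptions~\cite{LG13,AA}. The comparison of different distances on a random map was initiated by Curien and Le Gall~\cite{CLG}, who treated first-passage and dual distances on triangulations. Their method has been adapted to quadrangulations and uniform maps~\cite{Le}, to cubic planar graphs~\cite{AFL}, and, by Carrance~\cite{Ca}, to Eulerian triangulations. Carrance's theorem is the closest to ours: it is the case of the graph distance, with $p=3$ and $q$ supported on $1$. These proofs use skeleton decompositions in the style of Krikun~\cite{Kr}, together with explicit generating functions that are specific to each family.

We borrow from~\cite{CLG} the idea of obtaining $\lambda$ from the cost of going from a point to a lower level line, by subadditivity. We apply it to the labelled tree of the map. For a general constellation, a level line carries a word that records its shape, and this word is correlated with the point where an optimal path arrives. Two observations remove this difficulty. First, the upper bound on distances is easy if $\lambda$ is defined using the \emph{worst} word. Second, a subtree conditioned to go far down forgets the label of its root, so that the worst word is asymptotically no worse than any other.

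\medskip

The paper is organized as follows. In Section~\ref{sec:mobiles} we recall the encoding of constellations by trees and prove two basic estimates. In Section~\ref{sec:fronts} we decompose these trees into bands, define $\lambda$, and obtain the upper bound. The lower bound is proved in Section~\ref{sec:lower}. In Section~\ref{sec:sphere} we deduce Theorem~\ref{thm:main}, using the rerooting argument of Le Gall~\cite{LG13}. Section~\ref{sec:final} lists some open questions.

%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%
\section{Constellations and mobiles}\label{sec:mobiles}

We fix $p$, the weights and the pattern. The letter $C$ denotes a positive constant that depends only on them and may change from line to line. We write ``w.h.p.'' for ``with probability tending to $1$''.

\subsection{From mobiles to constellations}\label{sec:bdg}

A \emph{mobile} is a plane tree with two alternating kinds of vertices. We keep the word \emph{vertex} for the first kind and call the others \emph{nodes}. Each vertex $v$ has a label $\ell(v)\in\ZZ$. Each node has degree $(p-1)i$ for some $i$ such that $q_i>0$, and in clockwise order around a node, the increments of the labels belong to $-1+(p-1)\NN$, where $\NN=\{0,1,\dots\}$. By \emph{corner} we mean a corner at a vertex. The mobile is rooted at a corner, and the corners are ordered cyclically by the clockwise contour of the tree. From one corner to the next, the label decreases by at most $1$.

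Add a vertex $o$, whose label is one less than the minimal label. The \emph{successor} $\sigma(c)$ of a corner $c$ is the next corner of label $\ell(c)-1$, or $o$ if there is none. Draw an edge, called \emph{descending}, from each corner to its successor. These edges form a planar map with one face per node. We call this face the \emph{region} of the node.

Let $a$ and $b$ be consecutive corners, separated by a node $f$, with $\ell(b)=\ell(a)-1+(p-1)j$. Between $a$ and $b$, the region of $f$ is bounded by the edge from $a$ to $\sigma(a)$ and by the chain
\begin{equation}\label{eq:chain}
b,\ \sigma(b),\ \dots,\ \sigma^{(p-1)j}(b)=\sigma(a).
\end{equation}
Cut this chain into $j$ paths of $p-1$ edges, and close each of them by an \emph{ascending} edge drawn in the region. This creates $j$ polygons, which we say \emph{belong} to $f$. What remains of the region is a white face, and we identify it with $f$. The edge from a corner $c$ to $\sigma(c)$ separates a polygon, denoted $P(c)$, from the white face of the node that follows $c$ in the contour. The \emph{top corner} of a polygon is the origin of its first descending edge.

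\begin{prop}[Bouttier, Di Francesco and Guitter~\cite{BDG}]
This construction is a bijection between mobiles, up to a translation of labels, and constellations of positive weight with a marked vertex $o$, rooted at an edge along which $\dor(\cdot,o)$ decreases. Moreover, $\dor(v,o)=\ell(v)-\ell(o)$ for every vertex $v$.
\end{prop}

To recover this form of the bijection from the more familiar bipartite one, label the vertices of a constellation by $\dor(\cdot,o)$. Along an edge, the label varies by $-1$ or $p-1$, and each polygon has exactly one edge of the second kind. Erasing these edges leaves a bipartite map, labelled by the graph distance to $o$.

\subsection{Random mobiles}\label{sec:random}

Let $\beta=\sum_i\binom{pi-1}{i}q_iz^{(p-1)i-1}$, for some $z>0$ such that $\beta<1$. A \emph{random mobile} is grown from its root as follows. Each vertex has $g$ child nodes with probability $(1-\beta)\beta^g$. Each of these nodes independently has degree $(p-1)i$, and a given one of the $\binom{pi-1}{i}$ possible sequences of increments, with probability $q_iz^{(p-1)i-1}/\beta$. It also receives $i$ independent vectors of lengths, one for each polygon that belongs to it. We regard these lengths as part of the mobile.

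The \emph{children} of a vertex are the other neighbours of its child nodes. Their number $X$ has exponential tails, and we choose $z$ so that $\EE X=1$. Let $\pi_j$ be the expected number of children whose label exceeds that of their parent by $j$. Then $\pi$ is a probability distribution with finite support, and $\pi_{-1}>0$. It is centred, since the increments around a node are exchangeable and sum to $0$.

Let $\PP$ be the law of a random mobile $T$ whose root label is uniform in $\{1,\dots,p\}$, and give each vertex $v$ the colour $-\ell(v)$. Let $\PP_n$ be this law conditioned on the number $|T|$ of vertices being $n$. For the values of $n$ that we consider,
\begin{equation}\label{eq:size}
C^{-1}n^{-3/2}\le\PP(|T|=n)\le Cn^{-3/2}.
\end{equation}
Under $\PP_n$, the probability of a mobile is proportional to the product of the weights $q_i$. Whatever the vertex $o$, a proportion $1-1/p$ of the edges are descending. Hence, once the root is forgotten, the associated coloured constellation has the law of $M_n$. Given this map and the lengths, \emph{the vertex $o$ is uniform}. Given $o$ as well, \emph{the root corner is uniform}.

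Let $c_0,\dots,c_N=c_0$ be the corners in contour order, starting from the root. Let $H_n(t)$ and $L_n(t)$ be the height and label of $c_{\lfloor Nt\rfloor}$, and let $V_n(t)$ be the number of distinct vertices met up to this corner. Then, for some positive constants $\kappa'$ and $\kappa$, we have under $\PP_n$
\begin{equation}\label{eq:snake}
\left(\frac{H_n(t)}{\kappa' n^{1/2}},\frac{L_n(t)}{\kappa n^{1/4}},\frac{V_n(t)}n\right)_{0\le t\le1}\longrightarrow(\mathbf e_t,Z_t,t)_{0\le t\le1}
\end{equation}
in distribution for the uniform topology. Here $\mathbf e$ is the normalized Brownian excursion and $Z$ is the head of the Brownian snake that it drives. This is the invariance principle of Marckert and Miermont for critical two-type trees with exponential moments and centred displacements~\cite[Thm.~8]{MM}, together with the asymptotically uniform distribution of the two types, proved in the same paper. We use it in contour form, as in~\cite[Sec.~9]{LG13}.

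Writing $[s,t]$ for cyclic intervals, set
\[
D^\circ(s,t)=Z_s+Z_t-2\max\Big(\min_{[s,t]}Z,\min_{[t,s]}Z\Big).
\]
Let $D^*$ be the largest pseudo-distance on $[0,1]$ that is bounded by $D^\circ$ and vanishes on all pairs $s<t$ such that $\mathbf e_s=\mathbf e_t=\min_{[s,t]}\mathbf e$. The Brownian sphere is the associated metric space. We need two results of Le Gall. If $U$ and $U'$ are independent and uniform in $[0,1]$, then~\cite[Cor.~7.3]{LG13}
\begin{equation}\label{eq:reroot}
D^*(U,U')\ \text{ has the same law as }\ Z_U-\min Z.
\end{equation}
For every integer $k\ge1$, as $x\to0$, we have~\cite[Lemma~6.1]{LG10}
\begin{equation}\label{eq:volume}
\EE\left[\operatorname{Leb}\{t:Z_t\le\min Z+x\}^k\right]=O(x^{4k-1}).
\end{equation}

\subsection{The cost of following successors}

The links need not include the edges of the map. To follow a chain of successors, one may thus have to walk around vertices of large degree. We now bound the resulting cost.

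Starting from a corner $c$, read the contour forwards, once around the tree. Call a corner a \emph{record} if its label is at most all the labels read so far. Let $S^+(c,k)$ be the number of records with label greater than $\ell(c)-k$, including $c$. Define $S^-(c,k)$ in the same way, reading backwards, and let $S=S^++S^-$. We use the same notation for a finite sequence of mobiles, read from left to right. In this \emph{linear} contour, a vertex with $g$ child nodes has $g+1$ corners, and the reading stops at both ends.

\begin{lemma}\label{lem:descent}
\emph{(i)} If $\sigma^k(c)$ is a corner, then $d\big(P(c),P(\sigma^k(c))\big)\le C\,S(c,k)$.

\emph{(ii)} Consider a sequence of independent random mobiles with prescribed root labels. If $c$ is the $j$th corner from the left, then $\sup_k\,(S^+(c,k)-Ck)$ has an exponential tail, uniformly in $j$ and in the root labels. The same holds for $S^-$ if $c$ is the $j$th corner from the right.
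\end{lemma}

\begin{proof}
If two descending edges border the same region, their polygons are adjacent to the same white face. By~\eqref{eq:H} they are at distance at most $C$. The edges attached to the corner $\sigma(c)$ are consecutive around its vertex, so $d(P(c),P(\sigma(c)))$ is at most $C$ times the number of corners with successor $\sigma(c)$. Now every corner with successor $\sigma^{j+1}(c)$ has label $\ell(c)-j$ and is a forward or backward record seen from $c$. Summing over $j<k$ gives (i).

For (ii), reveal the trees from left to right. At each corner, whatever has been revealed, there is a probability bounded away from $0$ that the current vertex has one more child node, whose first child has a smaller label. At most $k$ of the records counted by $S^+(c,k)$ are followed by such a drop. Hence $S^+(c,k)$ is stochastically dominated by a sum of $k$ independent geometric variables. We apply Chernoff's bound and sum over $k$. The argument from right to left is the same, since the last child of a node may also have a smaller label than the parent vertex.
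\end{proof}

Call a linear contour \emph{$x$-regular} if $S(c,k)\le Ck+x$ for all $c$ and $k$. By a union bound, for every $B>0$,
\begin{equation}\label{eq:regular}
\PP\big(\text{there are at most $n^7$ corners and the contour is not $(\log n)^2$-regular}\big)=O(n^{-B}).
\end{equation}
A mobile with $n$ vertices has at most $2n$ corners, so by~\eqref{eq:size} it is w.h.p.\ $(\log n)^2$-regular under $\PP_n$. A cyclic sequence of records splits into two linear ones, so the cyclic contour satisfies the same bound up to a factor $2$.

For two corners $c$ and $c'$, let
\[
D_n^\circ(c,c')=\ell(c)+\ell(c')-2\max\Big(\min_{[c,c']}\ell,\min_{[c',c]}\ell\Big)+2 .
\]
The chains of successors of $c$ and $c'$ meet after at most $D^\circ_n(c,c')$ steps in total. Moreover, an edge can be reversed in $p-1$ oriented steps. Hence w.h.p.\ under $\PP_n$, for all $c$ and $c'$,
\begin{equation}\label{eq:rough}
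\dor(c,c')+d(P(c),P(c'))\le C\big(D^\circ_n(c,c')+(\log n)^2\big).
\end{equation}
If the chains meet at $o$, we use here that the number of descending edges at $o$ is at most $S(c'',1)$, for a corner $c''$ of minimal label. Finally, w.h.p.\ every vertex has at most $(\log n)^2$ corners, each of which receives $O((\log n)^2)$ edges. Walking around the vertex, we obtain that w.h.p.
\begin{equation}\label{eq:degree}
d(P,P')\le C(\log n)^4\quad\text{whenever $P$ and $P'$ share a vertex.}
\end{equation}

\subsection{Polygons are local}

For a vertex $v$, let $\lm(v)$ be the smallest label on the path of the mobile from the root to $v$, both included. For a polygon $P$, let $\ell(P)$ and $\lm(P)$ be the values of $\ell$ and $\lm$ at its top corner.

The \emph{support} of $P$ consists of the node to which $P$ belongs, the chain~\eqref{eq:chain} from which $P$ is cut, the nodes that follow the corners of this chain, and the neighbours of all these nodes. It determines the sites and links of $P$.

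\begin{lemma}\label{lem:local}
There is a multiple $R$ of $p$, larger than all node degrees, with the following property. Let $P$ be a polygon with $\ell(P)>\ell(o)+R$, and let $v$ be the vertex of its top corner. Let $w$ be a vertex of the support of $P$, or the top vertex of a polygon that shares a site with $P$. Then
\[
|\ell(v)-\ell(w)|\le R,\qquad|\lm(v)-\lm(w)|\le R,\qquad\lm(w)\ge\min\big(\lm(v),\ell(v)-R\big).
\]
\end{lemma}

\begin{proof}
One goes from $v$ to $w$ by a bounded number of moves. Each move joins two neighbours of a node, or joins a corner $c$ and its successor, and thus changes the label by a bounded amount. In the second case, every vertex on the path of the mobile from $c$ to $\sigma(c)$ has a corner between $c$ and $\sigma(c)$, so its label is at least $\ell(c)-1$. Hence, for $R$ large enough, all labels on the path of the mobile from $v$ to $w$ are at least $\max(\ell(v),\ell(w))-R$. The three inequalities follow, since $\lm\le\ell$.
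\end{proof}

%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%
\section{Recursive decomposition along fronts}\label{sec:fronts}

The aim of this section is to define the constant $\lambda$, and to show that one can go down $r$ levels at cost at most $\lambda r+o(r)$.

\subsection{Fronts and bands}

Let $h$ be an integer smaller than the root label. The \emph{front} of level $h$ is the set of vertices of label at most $h$ that have no strict ancestor of label at most $h$. Its labels lie in $(h-R,h]$. Let $T^h$ be obtained from $T$ by erasing the strict descendants of these vertices. Under $\PP$, given $T^h$, the subtrees rooted on the front are independent random mobiles. This is the usual branching property at a stopping line.

An \emph{entry} is a vertex of the front whose label is exactly $h$. We identify it with its first corner. If the front is non-empty and $c$ is a corner with $\lm(c)>h$, then
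\begin{equation}\label{eq:entry}
\sigma^{\ell(c)-h}(c)\ \text{ is an entry.}
\end{equation}
Indeed, this is the first corner after $c$ with label at most $h$, and each of its strict ancestors either is an ancestor of $c$ or is visited in between.

Let $h$ and $r\ge R$ be multiples of $p$, and distinguish an entry $e$ of level $h$. The \emph{band} of height $r$ is the cyclic sequence of the subtrees of $T^{h-r}$ rooted on the front of level $h$, with $e$ distinguished. We subtract $h$ from its labels, which does not change the colours. The band then has a top front, of level $0$, and a bottom front, of level $-r$. Its \emph{word} $\omega$ is the cyclic sequence of labels of the top front, with $e$ distinguished. We only consider words that occur in some mobile; they can be arbitrarily long. Let $\PP_\omega$ be the law of the band obtained by planting independent random mobiles on $\omega$.

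The following definition gives a bound on distances that depends on the band alone.

\begin{definition}
The \emph{cost} of a band of height $r$ is
\[
Y_r=\min_{e'}\ \sup_T\ d\big(P(e),P(e')\big),
\]
where $e'$ runs over the entries of the bottom front, and $T$ over all mobiles, with lengths in $[1,\Lambda]$, in which this band occurs. If the bottom front is empty, we set $Y_r=0$.
\end{definition}

\begin{lemma}\label{lem:cost}
Under $\PP_\omega$, the variable $Y_r-Cr$ has an exponential tail, uniformly in $\omega$ and $r$.
\end{lemma}

\begin{proof}
By~\eqref{eq:entry} we may take $e'=\sigma^r(e)$. The records counted by $S(e,r)$ have their labels in $(-r,0]$. They belong to the band and do not depend on the rest of the mobile. We apply Lemma~\ref{lem:descent}, reading the trees of the band once forwards from $e$, and once backwards from the tree that precedes $e$.
\end{proof}

\subsection{The constant $\lambda$}

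We define
\[
y(r)=\limsup_{N\to\infty}\ \max_{|\omega|=N}\EE_\omega Y_r\qquad\text{and}\qquad\lambda=\inf_r\frac{y(r)}r,
\]
where $|\omega|$ is the length of $\omega$. By Lemma~\ref{lem:cost}, $\lambda$ is finite. We will see in Section~\ref{sec:sphere} that it is positive.

\begin{prop}\label{prop:upper}
For every $\eps>0$ there is $\theta>0$ such that, uniformly in $\omega$,
\[
\PP_\omega\big(Y_r>(\lambda+\eps)r\big)=O(e^{-\theta r}).
\]
\end{prop}

\begin{proof}
Choose $r_0$ and $N_0$ such that $\EE_\omega Y_{r_0}\le(\lambda+\eps/2)r_0$ whenever $|\omega|\ge N_0$. Write $r=kr_0+r'$ with $R\le r'<R+r_0$. Cut the band into $k$ bands of height $r_0$ and a last one of height $r'$. In each band after the first, distinguish the first entry that achieves the minimum in the cost of the previous band. By the triangle inequality, $Y_r$ is at most the sum of the $k+1$ costs.

The entry distinguished in a band is determined by the previous bands. Given these bands, the new band thus has law $\PP_{\omega'}$, where $\omega'$ is its word. By Lemma~\ref{lem:cost}, the costs have bounded conditional exponential moments. The exponential Markov inequality then shows that their sum exceeds the sum of their conditional means by $\eps r/4$ only with exponentially small probability.

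The conditional means are bounded. Except for the last band, they are at most $(\lambda+\eps/2)r_0$, unless the top front is non-empty and has fewer than $N_0$ vertices. Each time this happens, with probability at least $(1-\beta)^{N_0}$ none of these vertices has a child, and all later fronts are empty. The number of exceptional bands therefore has a geometric tail. They contribute more than $\eps r/4$ only with exponentially small probability.
\end{proof}

\begin{cor}\label{cor:worst}
There are words $\omega_r$, of length greater than $2r^3$, such that $Y_r/r\to\lambda$ in probability under $\PP_{\omega_r}$.
\end{cor}

\begin{proof}
Since $y(r)\ge\lambda r$, we can choose $\omega_r$ as long as we wish with $\EE_{\omega_r}Y_r\ge\lambda r-1$. By Proposition~\ref{prop:upper} and Lemma~\ref{lem:cost}, the positive part of $Y_r/r-\lambda$ tends to $0$ in mean. So the negative part does as well.
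\end{proof}

%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%
\section{The matching lower bound}\label{sec:lower}

Corollary~\ref{cor:worst} concerns one sequence of very long words, and paths that start at one point. In this section we extend it to the bands of a large random constellation, and obtain the following estimate.

\begin{prop}\label{prop:two}
Let $c_0$ be the root corner, and let $P_o$ be any polygon incident to $o$. Under $\PP_n$,
\[
n^{-1/4}\Big(d\big(P(c_0),P_o\big)-\lambda\,\dor(c_0,o)\Big)\longrightarrow0\quad\text{in probability.}
\]
\end{prop}

\subsection{Deep subtrees forget their root label}

Consider a random mobile with root label $r\ge1$. Let $u(r)$ be the probability that its front of level $0$ is non-empty. Conditionally on this event, let $\nu_r$ be the law of the sequence of subtrees rooted on this front, read from left to right. By the many-to-one formula, the expected size of the front is the probability that a random walk with step distribution $\pi$ ever goes from $r$ to $(-\infty,0]$. Hence
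\begin{equation}\label{eq:mean}
\text{the expected size of a front is at most $1$.}
\end{equation}

\begin{lemma}\label{lem:forget}
As $r\to\infty$, we have $u(r)\sim Kr^{-2}$ for some $K>0$, and $\|\nu_{r+1}-\nu_r\|\to0$ in total variation.
\end{lemma}

\begin{proof}
The first statement is proved in Appendix~\ref{sec:app}. If exactly one child of the root leads to level $0$, the sequence of subtrees is the one produced by this child. The expected number of pairs of children that both lead to level $0$ is $O(u(r)^2)$. Therefore
\[
\Big\|u(r)\nu_r-\sum_j\pi_j\,u(r+j)\,\nu_{r+j}\Big\|=O(u(r)^2),
\]
and so $\|\nu_r-\sum_j\pi_j\nu_{r+j}\|\to0$. The same then holds with $\pi$ replaced by its lazy version $\tilde\pi$, and by any fixed convolution power $\tilde\pi^{*k}$. This gives
\[
\limsup_{r\to\infty}\|\nu_{r+1}-\nu_r\|\le\sum_j\big|\tilde\pi^{*k}_j-\tilde\pi^{*k}_{j+1}\big|.
\]
Since $\tilde\pi$ gives positive mass to $0$ and $-1$, the right-hand side tends to $0$ as $k\to\infty$, by the local limit theorem.
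\end{proof}

\subsection{Crossings}

Let $0<\alpha<1$ and $s=\lfloor\alpha r\rfloor$, with $r$ large. Consider a band of height $r$ whose bottom front is non-empty. Each tree of the band that reaches level $-s$ gives a \emph{block}, namely the sequence of its subtrees rooted on the front of level $-s$. The blocks are ordered cyclically. The portions of contour between consecutive blocks are called \emph{gaps}, and all their labels exceed $-s$.

\begin{definition}\label{def:crossing}
A \emph{crossing} of the band is a path of links whose successive polygons $P_1,\dots,P_k$ satisfy
\begin{enumerate}
\item[(a)] $-r+R<\lm(P_j)\le-s-2R$ for all $j$,
\item[(b)] $-s-3R<\lm(P_1)\le\ell(P_1)\le-s-2R$,
\item[(c)] $\ell(P_k)\le-r+3R$.
\end{enumerate}
It \emph{spans} a gap if, for some edge from $c$ to $\sigma(c)$ in the support of some $P_j$, the portion of contour from $c$ to $\sigma(c)$ contains this gap. Otherwise it \emph{misses} the gap.
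\end{definition}

A crossing that misses a gap can be transplanted into another band. A short crossing that misses no gap forces a bottleneck.

\begin{lemma}\label{lem:transplant}
\emph{(i)} The crossings are determined by the band. Suppose that a crossing misses a gap, and list the blocks starting from this gap. Then any band in which these blocks occur consecutively contains the same crossing, with the same length.

\emph{(ii)} If a crossing of length at most $\lambda r$ spans all gaps, then the top front has diameter at most $Cr$ for the graph distance of the constellation.
\end{lemma}

\begin{proof}
By (a) and Lemma~\ref{lem:local}, every vertex $v$ in the support of some $P_j$ satisfies $-r<\lm(v)\le-s-R$. So it lies in a block, and it is neither a root of this block nor on the bottom front. Its neighbouring nodes lie in the block too.

Consider an edge from $c$ to $\sigma(c)$ in one of the supports. All labels strictly between these two corners are at least $\ell(c)>-r$, so the contour between them does not meet the bottom front. If it leaves a subtree of a block, it passes through the root of this subtree, and hence $\ell(c)\le-s$. The corners outside these subtrees have labels greater than $-s$, and thus play no role in determining $\sigma(c)$. This proves (i).

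The first corner of any vertex of the top front lies in a gap. If the edge from $c$ to $\sigma(c)$ spans this gap, then $\sigma(c)$ is the first corner of its label after the gap. The vertex is thus joined to $\sigma(c)$ by a chain of at most $r$ successors. The crossing has at most $\lambda r$ links, so the union of its supports has diameter at most $Cr$. This proves (ii).
\end{proof}

\begin{prop}\label{prop:crossing}
Let $\eps,A,\zeta>0$. If $\alpha$ is small enough, the following holds for all large $r$ and all words with $|\omega|\le Ar^2$. Under $\PP_\omega$, the probability that some crossing of length at most $(\lambda-\eps)r$ misses a gap is at most $\zeta$.
\end{prop}

\begin{proof}
Let $\eta\in(0,1)$ be a small number depending only on $\eps$, to be fixed below. Set $t=\lfloor\eta r\rfloor$ and take $\alpha<\eta$.

We first show that crossings start close to an end of a block. For one tree of the band, let $J$ be the number of its subtrees rooted on the front of level $-s-3R$ that reach level $-t$. By~\eqref{eq:mean} and Lemma~\ref{lem:forget},
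\[
\PP(J\ge2)\le\EE J-\PP(J\ge1)\le u(t-s-4R)-u(t)\sim\frac K{r^2}\left(\frac1{(\eta-\alpha)^2}-\frac1{\eta^2}\right).
\]
If $\alpha$ is small enough and $r$ is large, then with probability at least $1-\zeta/3$ we have $J\le1$ for all trees. Let $c$ be the top corner of the first polygon of a crossing. By (b), it lies in none of the subtrees rooted on the front of level $-s-3R$. Therefore
\begin{equation}\label{eq:anchored}
\text{all labels between $c$ and one of the two ends of its block exceed $-t$.}
\end{equation}

The number $M$ of blocks has bounded expectation. We fix $M_0$ such that $M\le M_0$ with probability at least $1-\zeta/3$. Let us condition on the set of trees that give a block, with $M\le M_0$. The blocks are then independent. Up to a translation of labels and a truncation at level $-r$, each has law $\nu_{s+a}$, where $a\in(-R,0]$ is the root label of its tree.

Fix a gap, and list the blocks $B_1,\dots,B_M$ starting from it. Fix also $j\in\{0,\dots,M\}$. Let $E$ be the event that some crossing of length at most $(\lambda-\eps)r$ misses this gap and satisfies~\eqref{eq:anchored} for the right end of $B_j$ or the left end of $B_{j+1}$. This event depends only on $(B_1,\dots,B_M)$. There are at most $M_0(M_0+1)$ choices for the gap and for $j$, so it suffices to prove that the probability of $E$ tends to $0$, uniformly.

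Plant independent random mobiles on the word $\omega_r$ of Corollary~\ref{cor:worst}. Consider the $r^3$ trees that precede the distinguished entry $e$, and the $r^3$ trees that start with that of $e$. By Lemma~\ref{lem:forget}, w.h.p.\ each group contains more than $M_0$ trees reaching level $-r$. By~\eqref{eq:size} and~\eqref{eq:regular}, w.h.p.\ these $2r^3$ trees have at most $r^7$ corners, and their contour is $(\log r)^2$-regular. Let $E'$ be the event that $E$ holds for the sequence formed by the last $j$ blocks before $e$ and the first $M-j$ blocks after $e$. By Lemma~\ref{lem:forget}, the probabilities of $E$ and $E'$ differ by $o(1)$, uniformly in all our choices.

Assume that $E'$ and the above properties hold, and take any mobile in which this second band occurs. By Lemma~\ref{lem:transplant}, it contains the crossing. All labels between $e$ and $c$ exceed $-t$, so the chains of successors of $e$ and $c$ meet at label $-t$ at the latest. By (c) and~\eqref{eq:entry}, at most $3R$ successors lead from the last polygon of the crossing to an entry of the bottom front, which depends only on the band. The records that bound the cost of these three chains all lie in the $2r^3$ trees, because on each side a further tree reaches level $-r$. Lemma~\ref{lem:descent} now gives
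\[
Y_r\le(\lambda-\eps)r+C\eta r+C(\log r)^2 .
\]
We fix $\eta$ so that $C\eta<\eps/2$. Then Corollary~\ref{cor:worst} shows that the probability of $E'$ tends to $0$.
\end{proof}

\subsection{Conditioning on the size}

The next lemma transfers estimates from $\PP$ to $\PP_n$.

\begin{lemma}\label{lem:transfer}
Let $h\le0$ and $\xi>0$, and let $E$ be an event determined by $T^h$. Let $G$ be the event that the subtrees rooted on the front of level $h$ have at least $\xi n$ vertices in total. Then
\[
\PP_n(E\cap G)\le C\xi^{-1}\sqrt n\ \PP(E).
\]
\end{lemma}

\begin{proof}
Let $W$ be a random walk with steps distributed as $X-1$. By the cycle lemma, $k$ independent random mobiles have $j$ vertices in total with probability $\frac kj\PP(W_j=-k)$. If $W_j=-k$, one of the two halves of the walk moves by at least $k/2$, which has probability at most $C\sqrt j/k$. The other half then takes the required value with probability at most $C/\sqrt j$. Hence $\frac kj\PP(W_j=-k)\le C/j$. Given $T^h$, the event $G\cap\{|T|=n\}$ thus has probability at most $C/(\xi n)$. We conclude with~\eqref{eq:size}.
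\end{proof}

\subsection{Proof of Proposition~\ref{prop:two}}

\noindent{\bf The upper bound.}
W.h.p.\ the front of level $0$ is non-empty. Let $e=\sigma^{\ell(c_0)}(c_0)$ be its first entry, and consider the bands that start from it. By Proposition~\ref{prop:upper} and~\eqref{eq:size}, w.h.p.\ under $\PP_n$ we have $Y_r\le(\lambda+\eps)r$ for all $r\ge(\log n)^2$. Take the largest multiple $r$ of $p$ for which the bottom front is non-empty. Its entries have label at most $\ell(o)+p$. By~\eqref{eq:rough} and~\eqref{eq:degree}, w.h.p.
\[
d\big(P(c_0),P_o\big)\le(\lambda+\eps)\,\dor(c_0,o)+C(\log n)^4 .
\]

For the lower bound we may assume that $\lambda>0$. We proceed in four steps.

\medskip\noindent{\bf Choice of the levels.}
Fix $\eps\in(0,\lambda)$ and $\gamma\in(0,1)$, and let $\rho=\lfloor\gamma n^{1/4}\rfloor$. Let $G$ be the event that at least $\xi n$ vertices of the mobile have label at most $\ell(o)+\rho$. By~\eqref{eq:snake}, we can fix $\xi>0$ such that $\PP_n(G)\ge1-\eps$ for large $n$.

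Let $\delta>0$ be small compared with $\gamma$, and let $r$ be the multiple of $p$ closest to $\delta n^{1/4}$. We consider the levels $h\in r\ZZ$ such that $-n^{1/4}/\gamma\le h\le-\rho$, and the bands of height $r$ below them. Their number is bounded as $n\to\infty$. Call $h$ \emph{useful} if $h-2\rho\ge\ell(o)$. In this case, the vertices counted in $G$ lie in the subtrees rooted on the front of level $h-\rho$. By Lemma~\ref{lem:transfer}, for any event $E$ determined by $T^{h-\rho}$,
\begin{equation}\label{eq:transfer}
\PP_n\big(E\cap G\cap\{h\text{ is useful}\}\big)\le C\xi^{-1}\sqrt n\ \PP(E).
\end{equation}

\medskip\noindent{\bf Short crossings span all gaps.}
Let $E$ be the event that the band below $h$ has a crossing of length at most $(\lambda-\eps)r$ that misses a gap. By~\eqref{eq:mean} and Proposition~\ref{prop:crossing}, for any $A$ and $\zeta$ there is $\alpha$ such that, for large $n$,
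\[
\PP(E)\le\frac1{Ar^2}+\zeta\,u(\rho).
\]
So $\sqrt n\,\PP(E)$ can be made arbitrarily small. By~\eqref{eq:transfer}, we can choose $\alpha$, depending on $\delta$, so that the following holds with $\PP_n$-probability at least $1-2\eps$. In every useful band, every crossing of length at most $(\lambda-\eps)r$ spans all gaps.

\medskip\noindent{\bf Bottlenecks are rare.}
By~\eqref{eq:size} and~\eqref{eq:snake}, there is a constant $C_1$ with the following property. With probability at least $1/(C_1r^2)$, a random mobile with root label in $(h-R,h]$ has at least $r^4$ vertices, and all its labels lie in $[h-C_1r,h+C_1r]$. Call such a mobile \emph{heavy}. Call the level $h$ \emph{light} if $T$ reaches level $h-\rho$, but fewer than $2/\delta$ of the subtrees rooted on the front of level $h$ are heavy. If $C_1\delta<\gamma$, this event is determined by $T^{h-\rho}$.

Let $k$ be the size of the front of level $h$. If $k\le\sqrt{\delta n}$, then level $h-\rho$ is reached with conditional probability at most $k\,u(\rho-R)\le C\sqrt\delta/\gamma^2$. Otherwise, the number of heavy subtrees is a sum of independent Bernoulli variables, with mean at least $\delta^{-3/2}/C$. By Chebyshev's inequality, it is less than $2/\delta$ with probability $O(\delta^{3/2})$. Hence
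\[
\PP(h\text{ is light})\le C\,u(\rho)\sqrt\delta/\gamma^2 .
\]
By~\eqref{eq:transfer}, the expected total height of the useful light bands, on the event $G$, is $O(\sqrt\delta\,n^{1/4})$, with a constant that depends only on $\gamma$ and $\xi$. For $\delta$ small, this total height is thus at most $\eps n^{1/4}$ with probability at least $1-2\eps$.

Now suppose that $h$ is useful and not light, and that its band has a crossing of length at most $\lambda r$ spanning all gaps. Each vertex of a heavy subtree is within graph distance $Cr$ of the root of this subtree, as one sees by following successors. By Lemma~\ref{lem:transplant}(ii), the constellation then contains a set of at least $\delta^3n$ vertices with diameter at most $Cr$.

Let $x_n$ be the probability that such a set exists. Since $o$ is a uniform vertex, it belongs to such a set with probability at least $x_n\delta^3/2$. In this case, at least $\delta^3n$ vertices have label at most $\ell(o)+Cr$. By~\eqref{eq:snake}, and by~\eqref{eq:volume} with $k=5$,
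\[
\limsup_{n\to\infty}\frac{x_n\delta^3}2\le\PP\big(\operatorname{Leb}\{t:Z_t\le\min Z+C\delta\}\ge\delta^3\big)=O(\delta^4).
\]
For $\delta$ small and $n$ large, we thus have $x_n\le\eps$.

\medskip\noindent{\bf Cutting a shortest path into crossings.}
Let $Q_1,Q_2,\dots$ be the polygons of the successive links of a shortest path from $P(c_0)$ to $P_o$, and let $h$ be useful. Let $k$ be the first index such that $\ell(Q_k)\le h-r+3R$. By Lemma~\ref{lem:local}, we have $\lm(Q_j)>h-r+R$ for all $j\le k$. Let $i<k$ be the last index such that $\lm(Q_i)>h-s-3R$. Since $\lm(Q_{i+1})\le h-s-3R$, the same lemma gives $\ell(Q_i)\le h-s-2R$. So $Q_i,\dots,Q_k$ form a crossing of the band below $h$. By condition (a) of Definition~\ref{def:crossing}, crossings of distinct bands have no link in common.

By the two previous steps, with probability at least $1-5\eps$, this crossing is longer than $(\lambda-\eps)r$ for every useful level that is not light, and
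\[
d\big(P(c_0),P_o\big)\ge(\lambda-\eps)\Big(\min\big(-\ell(o),\,n^{1/4}/\gamma\big)-3\rho-2r-\eps n^{1/4}\Big).
\]
The variables $\ell(o)/n^{1/4}$ are tight, and $\dor(c_0,o)=\ell(c_0)-\ell(o)$. Letting $\eps$ and $\gamma$ tend to $0$ completes the proof.\qed

%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%
\section{Convergence to the Brownian sphere}\label{sec:sphere}

We now prove Theorem~\ref{thm:main}. We work under $\PP_n$, and the notation $o(\cdot)$ refers to convergence in probability.

\subsection{Uniform comparison of the distances}

Links have length at least $1$, and two polygons that share a site are at bounded oriented distance. Hence $\dor(c_0,o)\le C\,d(P(c_0),P_o)+C$. Since $\min Z<0$ almost surely, Proposition~\ref{prop:two} shows that $\lambda>0$.

For two vertices $v$ and $w$, let $F(v,w)$ be the maximum of $|d(P,P')-\lambda\dor(v,w)|$ over the polygons $P$ incident to $v$ and $P'$ incident to $w$. By~\eqref{eq:rough}, \eqref{eq:degree} and the continuity of $Z$, moving $v$ or $w$ by $o(N)$ steps along the contour changes $F$ by $o(n^{1/4})$, uniformly.

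The root corner is uniform. By Proposition~\ref{prop:two}, all but $o(N)$ corners $c$ therefore satisfy $F(c,o)\le\eps n^{1/4}$. Every corner is then within $o(N)$ steps of such a corner. Since $\eps$ is arbitrary,
\[
\max_vF(v,o)=o(n^{1/4}).
\]
The vertex $o$ is uniform too, and $F$ does not depend on its choice. So all but $o(n)$ vertices $w$ satisfy $\max_vF(v,w)\le\eps n^{1/4}$. By the convergence of $V_n$ in~\eqref{eq:snake}, every corner is within $o(N)$ steps of a corner of such a vertex. This proves~\eqref{eq:main}.

\subsection{Identification of the limit}

The chains of successors of two corners $c$ and $c'$ are oriented paths that meet after at most $D_n^\circ(c,c')$ steps in total. We apply~\eqref{eq:main} to each of them and use the symmetry of $d$. This improves~\eqref{eq:rough} to
\begin{equation}\label{eq:sharp}
d\big(P(c),P(c')\big)\le\lambda\,D_n^\circ(c,c')+o(n^{1/4}),
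\end{equation}
uniformly in $c$ and $c'$. From here on we follow~\cite[Sec.~8]{LG13}. Define
\[
D_n(s,t)=\frac{d\big(P(c_{\lfloor Ns\rfloor}),P(c_{\lfloor Nt\rfloor})\big)}{\kappa\lambda n^{1/4}}.
\]
By~\eqref{eq:sharp}, these pseudo-distances are asymptotically equicontinuous. From any subsequence we can thus extract a further one along which $D_n$ converges, jointly with~\eqref{eq:snake}, to a continuous pseudo-distance $D\le D^\circ$. By Skorokhod's theorem, we may assume that this convergence is uniform, almost surely.

Suppose that $s<t$, that $\mathbf e_s=\mathbf e_t$, and that $\mathbf e>\mathbf e_s$ on $(s,t)$. Consider the vertex visited at time $(s+t)/2$. Choose an ancestor of this vertex whose rescaled height tends to $\mathbf e_s$ from above, sufficiently slowly. Its first and last corners are visited at times that tend to $s$ and $t$. By~\eqref{eq:degree}, we get $D(s,t)=0$. The local minima of $\mathbf e$ are distinct, so by the triangle inequality the same holds whenever $\mathbf e_s=\mathbf e_t=\min_{[s,t]}\mathbf e$. Hence $D\le D^*$.

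Let $U$ and $U'$ be uniform in $[0,1]$, independent of each other and of everything else. By the convergence of $V_n$, the rescaled distance between two independent uniform vertices converges in law to $D(U,U')$. We can take $o$ as the second of these vertices. By~\eqref{eq:main}, the same distance thus converges in law to $Z_U-\min Z$. It follows from~\eqref{eq:reroot} that $D(U,U')$ and $D^*(U,U')$ have the same law. Since $D\le D^*$, they are equal almost surely, and by continuity $D=D^*$.

So $D_n$ converges to $D^*$ along the whole sequence. Every site of $\mathcal S_n$ is at bounded distance from the chosen site of some polygon $P(c)$. The Gromov--Hausdorff convergence follows, and Theorem~\ref{thm:main} is proved.\qed

%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%
\section{Comments and perspectives}\label{sec:final}

\subsection{The value of $\lambda$?}

The constant $\kappa$ can be computed from the variances of $X$ and $\pi$. By contrast, $\lambda$ is only given as an infimum, and we do not determine the constants $\kappa_m$ of Theorem~\ref{thm:uniform} for $m\ge2$. Curien and Le Gall found an explicit value for the dual distance on triangulations~\cite{CLG}, so duals of constellations are natural candidates for an exact computation.

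\subsection{Other families of maps}

Sections~\ref{sec:fronts} and~\ref{sec:lower} use little beyond the branching property of a critical labelled tree with bounded increments, and its convergence to the Brownian snake. Maps with odd faces and general hypermaps are also encoded by mobiles~\cite{BDG}, with more types of vertices. We expect the method to extend to them, but we have not done so. Unbounded degrees and unbounded link lengths would require additional estimates, except when they can be removed by adding a colour, as in Example~\ref{ex:uniform}.

\subsection{Distances and intervals}

Theorem~\ref{thm:uniform} concerns the maps counted by~\eqref{eq:numbers}, and applies to the image of a uniform greedy interval under any size-preserving bijection. By Theorem~\ref{thm:main}, the labels of the mobile give, to first order, the distances to $o$ for every pattern. It would be interesting to read these labels directly on the two Dyck paths of the interval, for instance through the bijection of~\cite{BF}.

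%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%
\appendix

\section{The probability of reaching a level}\label{sec:app}

We prove here that $u(r)\sim Kr^{-2}$. This is a theorem of Lalley and Shao for branching random walks with independent displacements~\cite{LS}. In a mobile, the displacements of siblings are dependent, so we give a direct argument.

Set $u(r)=1$ for $r\le0$. The sequence $u$ is positive and non-increasing, and it tends to $0$ because the mobile is finite. Let $x_1,\dots,x_X$ be the label increments from the root to its children. For $r\ge1$,
\begin{equation}\label{eq:u}
u(r)=\EE\Big[1-\prod_{i=1}^X\big(1-u(r+x_i)\big)\Big].
\end{equation}
Since $\pi_{-1}>0$, we have $u(r+1)\ge u(r)/C$. Hence~\eqref{eq:u} gives $\sum_j\pi_ju(r+j)=u(r)+O(u(r)^2)$. Every pointwise limit point of the functions $u(r+\cdot)/u(r)$ is therefore a positive harmonic function for the walk with step distribution $\pi$. This walk is irreducible and recurrent, so the function is constant. Thus $u(r+1)\sim u(r)$, and expanding~\eqref{eq:u} to second order gives
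\[
\sum_j\pi_ju(r+j)-u(r)\sim\EE\binom X2\,u(r)^2 .
\]

For every $j\in\ZZ$, the quotient $(x^j-1-j(x-1))/(x-1)^2$ is a Laurent polynomial with nonnegative coefficients. As $\pi$ is centred, we can write $\sum_j\pi_jx^j-1=(x-1)^2\sum_aw_ax^a$, where the $w_a$ are nonnegative and not all zero. The sequence $v(r)=\sum_aw_au(r+a)$ is asymptotic to a positive multiple of $u(r)$. Its decrements $\Delta(r)=v(r)-v(r+1)\ge0$ satisfy
\[
\Delta(r)-\Delta(r+1)\sim K'v(r)^2
\]
for some $K'>0$. Multiplying by $\Delta(r)+\Delta(r+1)=v(r)-v(r+2)$, we obtain
\[
\Delta(r)^2-\Delta(r+1)^2\sim\frac{K'}3\big(v(r)^3-v(r+2)^3\big).
\]
Summing from $r$ to infinity gives $\Delta(r)^2\sim\frac23K'v(r)^3$. It follows that
\[
v(r+1)^{-1/2}-v(r)^{-1/2}\sim\frac{\Delta(r)}{2v(r)^{3/2}}\longrightarrow\sqrt{K'/6}.
\]
Hence $v(r)\sim6/(K'r^2)$, which completes the proof of Lemma~\ref{lem:forget}.\qed

\end{document}
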